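\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\WP}{\mathcal P}
\newcommand{\RQ}{\mathcal Q}
\newcommand{\ta}{\mathsf a}
\newcommand{\tb}{\mathsf b}
\newcommand{\E}{\mathsf E}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\title[Homology of higher preprojective algebras]{Hochschild and cyclic homology of higher preprojective algebras in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
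\maketitle

\section{Introduction}

This paper determines the Hochschild (co)homology and the cyclic homology of the higher preprojective algebra $A$ of an arbitrary $d$-representation finite algebra $\Lambda$, over a field of any characteristic. The answer is expressed through the Hochschild homology of $\Lambda$ with coefficients in the powers of its inverse dualizing complex. For ADE quivers and their tensor products we evaluate it in closed form over $\Z$. In particular, we obtain the cyclic homology of the ADE preprojective algebras over every commutative ring.

For ADE quivers in characteristic zero, the three theories were computed by Etingof and Eu \cite{EE}, following work of Erdmann and Snashall \cite{ES}, and the Connes differential was found by Eu \cite{Eu}. Over $\Z$, the group $HH_0$ is due to Schedler \cite{S}. The other Hochschild groups are due to Eu and Schedler \cite{EuS}, who also studied the Batalin--Vilkovisky structure over any field. We recover the integral Hochschild homology, but the new result for these algebras is the integral mixed complex, and with it the cyclic homology.

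For $d=2$ and in characteristic zero, the method of \cite{EE} was applied to families related to $SU(3)$ by Evans and Pugh \cite{EP} and by Morigi (see the account in \cite{AS}). Anundsen and Sand\o y \cite{AS} recently extended it to higher preprojective algebras and carried it out for $A_{2\ell-1}\otimes A_{2\ell-1}$ and $D_4\otimes D_4$. That method rests on an Euler characteristic. It needs characteristic zero, and enough further information to rule out cancellations. We make no assumption on the characteristic, on $d$, on homogeneity or acyclicity of $\Lambda$, or on the order of the Nakayama automorphism.

Our approach is to view $A$ as the quotient of the Calabi--Yau completion $\Gamma$ of $\Lambda$ by one twisted central element, and to filter the Hochschild complex of $A$ by the powers of the corresponding ideal. Filtrations of this kind go back to Goodwillie \cite{G} and Quillen \cite{Q}. A bound on weights then shows that each homogeneous component of the complex is a shift of a much simpler one. The resulting formula has the same shape as that of Hesselholt and Madsen for truncated polynomial algebras \cite{HM}.

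We note that for general $\Lambda$ some homological input from $\Lambda$ is unavoidable: apart from a degenerate case, the weight one part of $HC_*(A)$ is the Hochschild cohomology of $\Lambda$. We evaluate this input only for ADE quivers and their tensor products. For a single quiver over $\mathbb C$, closely related groups were computed with matrix factorizations by Lekili and Ueda \cite{LU}.

\section{Preliminaries}

\subsection{Mixed complexes}
The base ring $\kk$ is a field or $\Z$, and $D=\Hom_\kk(-,\kk)$. Complexes are graded homologically, and $[1]$ raises degrees by one. They carry a second grading, the \emph{weight}, and $X(k)$ is the component of weight $k$. We write $\simeq$ for a chain of quasi-isomorphisms.

Let $R=\bigoplus_{i\in I}\kk e_i$ with $I$ finite. For a dg algebra $G\supset R$, let $C(G,Y)$ be the normalized Hochschild complex relative to $R$ with coefficients in $Y$. Let $C(G)$ be the mixed complex $(C(G,G),b,B)$. It determines $HH_*(G)$ and $HC_*(G)$, see \cite{Lo}.

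Put $[k]_\tau=1+\tau+\dots+\tau^{k-1}$. If $X$ is a complex with an automorphism $\tau$ such that $\tau^k=1$, let $\T_k(X)=X\oplus X[1]$ be the cone of $1-\tau$, with $B=[k]_\tau:X\to X[1]$. The cyclic homology of this mixed complex is the group homology $H_*(\Z/k;X)$. We put $S(a)=\T_a(\Z)$; thus $S(a)$ is $\Z$ in degrees $0$ and $1$, with $b=0$ and $B=a$. We regard $\Z/a$ as a mixed complex in degree $0$.

\subsection{Higher preprojective algebras}
Let $\Lambda=R\oplus\rad\Lambda$ be a connected finite dimensional algebra over a field, of global dimension at most $d$, where $d\ge1$. Let $\theta$ be a complex of finitely generated projective bimodules in degrees $0,\dots,d$ representing $\RHom_{\Lambda^e}(\Lambda,\Lambda^e)[d]$. It is invertible, with inverse $D\Lambda[-d]$. Put
\[
\Gamma=T_\Lambda\theta,\qquad A=H_0(\Gamma),
\]
where $\theta$ has weight $1$. Then $A$ is the \emph{higher preprojective algebra} of $\Lambda$. By \cite[Theorem 4.8]{K2}, $\Gamma$ is homologically smooth and bimodule $(d+1)$-Calabi--Yau. Taking weights into account, for every graded dg bimodule $Y$ we have
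\begin{equation}\label{CY}
\RHom_{\Gamma^e}(\Gamma,Y)(k-1)\simeq C(\Gamma,Y)(k)[-d-1].
\end{equation}

We assume that $\Lambda$ is \emph{$d$-representation finite}, in the following form \cite{IO,HI}. There are a permutation $\sigma$ of $I$ and integers $\ell_i\ge1$ such that, in the derived category of right $\Lambda$-modules,
\begin{equation}\label{RF}
e_i\Gamma(j)\cong e_iA(j)\quad(0\le j<\ell_i),\qquad e_i\Gamma(\ell_i)\cong e_{\sigma(i)}\Lambda[d].
\end{equation}
Let $\ell\in\mathbb Q$ be the average of the $\ell_i$. The algebra $\Lambda$ is \emph{homogeneous} if all $\ell_i$ are equal.

Choose cycles $u_i\in e_i\Gamma(\ell_i)e_{\sigma(i)}$ of degree $d$ which induce the last isomorphisms in \eqref{RF}. Let $\Omega$ be the path algebra of the quiver with arrows $u_i:i\to\sigma(i)$, with zero differential. It maps to $\Gamma$. Let $F_n$ be the span of the closed paths of length $n$ in $\Omega$. It sits in degree $nd$, and $\rho$ denotes the operator moving the last arrow to the front, with the Koszul sign.

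\subsection{The complexes $X_k$}
For $k\ge1$ let
\[
X_k=\Gamma(k)/[\Lambda,\Gamma(k)]\simeq C(\Lambda,\theta^{\otimes k}).
\]
This is a bounded complex of finite rank. Let $\tau$ be the operator moving the last factor $\theta$ to the front, with the Koszul sign. A closed path $x$ of weight $k$ in $\Omega$ defines a cycle $\iota(x)\in X_k$.

Let $\Phi$ be the action of $-\otimes\theta$ on $K_0(\Lambda)$, and put $\chi_k=\tr\Phi^k$. Then
\begin{equation}\label{char}
\operatorname{str}(\tau^j\,|\,X_k)=\chi_{\gcd(j,k)},
\end{equation}
and in particular $X_k$ has Euler characteristic $\chi_k$. Indeed, write $\theta=\Lambda\otimes_RW\otimes_R\Lambda$. Then $X_k$ has a basis of closed words of length $k$ in a basis of $W\otimes_R\Lambda$. The words fixed by $\tau^j$ are the powers of closed words $w$ of length $\gcd(j,k)$, and each contributes $(-1)^{\deg w}$.

\subsection{Root system parameters}
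Let $Q$ be an ADE quiver with $r$ vertices, Coxeter number $h$ and exponents $m_i$. Let $\nu$ be the involution of $I$ induced by $-w_0$, and $P$ its permutation matrix. Put
\[
r_\pm=\dim\ker(P\mp1),\qquad y=r_+-r_--\#\{i:m_i=h/2\}.
\]
Let $\WP\supset\RQ$ be the weight and root lattices, and let $c$ be the order of $2(\WP/\RQ)$. Thus $c=h/\gcd(h,2)$ in type $A$, $c=2$ for $D_r$ with $r$ odd, $c=3$ for $E_6$, and $c=1$ otherwise. For even $h$, put $c'=h/2$ for $A_r$ with $r$ odd and for $D_r$ with $r$ even. Put $c'=2$ for $D_r$ with $r$ odd, $c'=3$ for $E_7$, and $c'=1$ for $E_6,E_8$.

For $\Lambda=\kk Q$ and $d=1$, the space $W$ is spanned by the reversed arrows $a^*$ in degree $0$ and by loops $t_i$ in degree $1$. The differential of $\sum t_i$ is $\sum[a,a^*]$. So $A$ is the usual preprojective algebra, and $\Phi$ is a Coxeter transformation. Weight $k$ in $C(A)$ corresponds to degree $2k$ for the path length grading used in \cite{EE}. We have $\sigma=\nu$ and $\ell_i+\ell_{\nu(i)}=h$, so $\ell=h/2$.

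Since $A$ does not depend on the orientation, we take the orientation to be $\nu$-invariant whenever $h$ is even. Then $\kk Q$ is homogeneous. A tensor product of $d$ such algebras with the same $h$ is homogeneous and $d$-representation finite, with $\theta$ the tensor product of the complexes of the factors \cite{HI}.

For $\kk Q$ and these tensor products we also allow $\kk=\Z$. The dimensions in \eqref{RF} do not depend on the field. Hence $A$ is free over $\Z$, and \eqref{RF} holds over $\Z$.

\section{The main results}

In weight zero $C(A)$ is $C(\Lambda)$, and $C(\Lambda)\simeq R$ by Lemma \ref{twisted} below. The positive weights are described by the following theorem.

\begin{theorem}\label{t1}
For every $k\ge1$ we have, as mixed complexes,
\begin{equation}\label{main}
C(A)(k)\simeq\Cone\big(C(\Omega)\to C(\Gamma)\big)(k)\,[\,2\lceil k/\ell\rceil-2\,].
\end{equation}
Explicitly:

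{\rm(i)} If $k\notin\ell\Z$, then $C(A)(k)\simeq\T_k(X_k)[2\lfloor k/\ell\rfloor]$. In particular,
\[
HC_i(A)(k)=H_{i-2\lfloor k/\ell\rfloor}(\Z/k;X_k).
\]

{\rm(ii)} If $k=n\ell$, then $C(A)(k)\simeq\Cone(f)[2n-2]$, where $f:\T_n(F_n)\to\T_k(X_k)$ is the following map. On the first summand it is $\iota$. On the second it sends a closed path $x$ with last arrow $u_i$ to $[\ell_i]_\tau\iota(x)$. The groups $HH_j(A)(k)$ vanish unless $j=(d+2)n-1$ or $j=(d+2)n$.

{\rm(iii)} If $k=n\ell$ and $\Lambda$ is homogeneous, then $X_k$ has homology $M$ in degree $nd$ only. The mixed complex $C(A)(k)$ is quasi-isomorphic to two copies of $M$, in degrees $(d+2)n$ and $(d+2)n-1$, with
\[
b=[\ell]_\tau,\qquad B=(1-\tau)[n]_{\tau^\ell}.
\]
\end{theorem}

\begin{corollary}\label{c1}
Let $\kk$ be a field of characteristic zero and $k\ge1$. Then $HH_i(A)(k)\cong HC_i(A)(k)\oplus HC_{i-1}(A)(k)$. If $k\notin\ell\Z$, then $HC_i(A)(k)\cong H_{i-2\lfloor k/\ell\rfloor}(X_k)^\tau$. If $k=n\ell$, then $HC_*(A)(k)$ sits in degree $(d+2)n-1$ and has dimension
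\[
o_n-\frac{(-1)^{nd}}{k}\sum_{j=1}^k\chi_{\gcd(j,k)}.
\]
Here $o_n$ is the number of $\sigma$-orbits whose size $q$ divides $n$ and makes $d(n-q)$ even.
\end{corollary}

\begin{theorem}\label{t2}
Over any field, the space $HH^i(A)(k-1)$, $k\in\Z$, is as follows:
\[
\begin{array}{ll}
\kk^{\#\{j:\,\sigma(j)=j\}}&\text{if }k=\ell\text{ and }i=0,\\
HH_{d+1-i}(A)(k)&\text{if }0<k<\ell,\\
\kk^{\kappa}&\text{if }k=0\text{ and }i\in\{d+1,d+2\},\\
D\big(HH_{i-d-2}(A)(-k)\big)&\text{if }k<0,
\end{array}
\]
and it is zero otherwise. Here $\kappa$ is the corank over $\kk$ of the matrix $(\dim e_jAe_{j'})$.
\end{theorem}

The next theorem makes these answers explicit for ADE quivers and their tensor products. We write $\Z[\zeta_g]$ for the cyclotomic ring, with $\tau$ acting by $\zeta_g$.

\begin{theorem}\label{t3}
Let $\Lambda=\Z Q$, $k\ge1$, $n=\lfloor2k/h\rfloor$ and $g=\gcd(k,h)$. Then $X_k$ has homology in a single degree $\delta_k$, and this homology is a lattice $M_k$.

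{\rm(i)} If $2k=nh$, then $\delta_k=n$ and $M_k=K_0(\Z Q')$, where $Q'$ is the subquiver fixed by $\nu^n$. The operator $\tau^{-1}$ is $(-1)^n$ times the Coxeter transformation of $Q'$.

{\rm(ii)} Otherwise $\delta_k\in\{n,n+1\}$, and we have:
\[
\begin{array}{l|l|l}
&M_k&\delta_k\\ \hline
\text{type }A;\ \text{type }D,\ k\text{ odd};\ \text{type }E,\ g=1&\Z&\text{odd}\\
\text{type }D,\ k\text{ even}&\Z[\zeta_2]&\text{even}\\
\text{type }E,\ g=2,3,5&\Z[\zeta_g]&\text{even}\\
\text{type }E,\ g=6,10&\Z[\zeta_g]&\text{odd}\\
\text{type }E_6,\ g=4&\Z[\tau]/((\tau-1)(\tau^2+1))&\text{odd}
\end{array}
\]

{\rm(iii)} For $\Lambda=\Z Q_1\otimes\dots\otimes\Z Q_d$, the homology of $X_k$ is $\bigotimes_sM_k(Q_s)$, with the diagonal action of $\tau$, in degree $\sum_s\delta_k(Q_s)$.
\end{theorem}

Let $0<j<h$ and $j\ne h/2$. We call $j$ \emph{bad} if $Q$ is of type $D$ and $j$ is even, or if $Q$ is of type $E$ and $\gcd(j,h)$ is prime. We put $p_j=2$ in the first case and $p_j=\gcd(j,h)$ in the second.

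\begin{theorem}\label{t4}
Let $A$ be the preprojective algebra of an ADE quiver over $\Z$. Let $k=mh+j$ with $m\ge0$ and $0<j\le h$. Then $C(A)(k)\simeq Z[e]$, where
\[
\begin{array}{l|l|l}
j&Z&e\\ \hline
\text{bad},\ j<h/2&\Z/p_j&6m\\
\text{an exponent},\ j<h/2&S(k')&6m+1\\
j=h/2&S(2m+1)^{y}\oplus\Z/c'&6m+2\\
\text{an exponent},\ j>h/2&S(k')&6m+3\\
\text{bad},\ j>h/2&\Z/p_j&6m+4\\
j=h&S(m+1)^{r_--1}\oplus S(c(m+1))\oplus(\Z/2)^y&6m+5
\end{array}
\]
and $Z=0$ for all other $j$. Here $k'=k/2$ for $E_6$ with $j=4,8$, and $k'=k$ otherwise. The summands $S$ in the last row are omitted if $r_-=0$.
\end{theorem}

\begin{corollary}\label{c2}
The group $HC_*(A)(k)$ is the direct sum of the following contributions. A summand $S(a)$ gives $\Z$ in degree $e$ and $\Z/a$ in degrees $e+1,e+3,\dots$. A summand $\Z/a$ gives $\Z/a$ in degrees $e,e+2,\dots$.

Over a field of characteristic $p\ge0$, a summand of either kind with $p\mid a$ gives one dimension in every degree $\ge e$. If $p\nmid a$, then $S(a)$ gives one dimension in degree $e$, and $\Z/a$ gives nothing.
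\end{corollary}

The mixed complex over any other commutative ring is obtained from Theorem \ref{t4} by derived base change. For $p=0$ we recover the results of \cite{EE}.

\section{Hochschild (co)homology and cyclic homology of $A$}

In this section $\kk$ is a field, unless we say otherwise.

\subsection{Two lemmas on Hochschild complexes}
The first lemma is a relative form of the $X$-complex of \cite{CQ}, and holds also over $\Z$.

\begin{lemma}\label{tensor}
For $k,n\ge1$ there are quasi-isomorphisms $C(\Gamma)(k)\to\T_k(X_k)$, and from the part of $C(\Omega)$ of length $n$ to $\T_n(F_n)$. They carry the map $C(\Omega)\to C(\Gamma)$ to the map $f$ of Theorem \ref{t1}.
\end{lemma}

\begin{proof}
The exact sequence
\[
0\to\Gamma\otimes_\Lambda\theta\otimes_\Lambda\Gamma\to\Gamma\otimes_\Lambda\Gamma\to\Gamma\to0
\]
identifies its first term with the bimodule of $1$-forms relative to $\Lambda$. Let $\partial$ be the universal derivation. Send a chain $x_0$ to its class in $\Gamma/[\Lambda,\Gamma]$, a chain $x_0[x_1]$ to the class of $x_0\partial x_1$ modulo commutators, and longer chains to zero. In weight $k$ both targets are $X_k$. The Leibniz rule shows that $x_0\partial x_1$ corresponds to $[w]_\tau(x_0x_1)$ if $x_1$ has weight $w$. Hence $b$ and $B$ become $1-\tau$ and $[k]_\tau$.

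This map is induced by a morphism from the bar resolution to the resolution above. It is a quasi-isomorphism in weight $k\ge1$ because $\theta^{\otimes k}$ is a bounded complex of projective bimodules. The same construction applies to the tensor algebra $\Omega$ over $R$, and the formula for $x_0\partial x_1$ gives the formula for $f$.
\end{proof}

The second lemma is a twisted form of results of Lenzing \cite{Le} and Keller \cite{K1}. We write $E_\varphi$ for the bimodule $E$ with one of its actions twisted by an automorphism $\varphi$.

\begin{lemma}\label{twisted}
Let $E=R\oplus\rad E$ be finite dimensional and of finite global dimension.

{\rm(a)} For an invertible complex of bimodules $Y$ we have $DC(E,Y)\simeq C(E,Y^{-1})$.

{\rm(b)} If $\varphi$ permutes the $e_i$, then $C(R,R_\varphi)\to C(E,E_\varphi)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The complex $E^\vee=\RHom_{E^e}(E,E^e)$ is inverse to $DE$, and $DY\simeq DE\otimes^LY^{-1}$. So
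\[
DC(E,Y)\simeq\RHom_{E^e}(E,DY)\simeq C(E,E^\vee\otimes^LDY)\simeq C(E,Y^{-1}).
\]
This proves (a), and shows that $C(E,E_\varphi)$ has homology only in degree $0$.

The map in (b) is split injective, so it remains to show that each $x\in\rad E_\varphi$ vanishes in $HH_0(E,E_\varphi)$. Using finite projective resolutions, a map of finite dimensional modules $V\to V\otimes_EE_\varphi$ has a Hattori--Stallings trace in this group. The trace is additive along filtrations preserved by the map. Now $x$ is the trace of the map $E\to E_\varphi$, $1\mapsto x$, which is zero on the subquotients of the radical filtration.
\end{proof}

\subsection{The homology of $\Gamma$}
Let $J=\ker(\Gamma\to A)$, and let $J^n$ denote its $n$-th \emph{derived} tensor power over $\Gamma$. Put $u=\sum u_i$ and $N=H_d(\Gamma)$. The next lemma is essentially known; see \cite{He} for $d=1$, and compare \cite{AO}.

\begin{lemma}\label{homology}
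We have $H_*(\Gamma)=\bigoplus_{n\ge0}u^nA$, and each $u^nA$ is a free right $A$-module of rank one. There is an automorphism $\varphi$ of $A$ with $xu=u\varphi(x)$. Thus $N$ is invertible and $u^nA=N^{\otimes n}$. The map $J^n\to\Gamma$ identifies $H_*(J^n)$ with $H_{\ge nd}(\Gamma)$, and
\[
\Cone(J^{n+1}\to J^n)\simeq N^{\otimes n}[nd].
\]
\end{lemma}

\begin{proof}
Tensor \eqref{RF} with powers of $\theta$. We find that multiplication by $u_i$ is a quasi-isomorphism $e_{\sigma(i)}\Gamma(j-\ell_i)[d]\to e_i\Gamma(j)$ for $j\ge\ell_i$. For $j<\ell_i$ the complex $e_iJ(j)$ is acyclic. Hence left multiplication by $u$ is a quasi-isomorphism of right modules $\Gamma[d]\to J$. Iterating, we obtain the description of $H_*(\Gamma)$ and of $J^n$, and an algebra endomorphism $\varphi$.

A nonzero $x\in e_iA(j)e_{i'}$ is a nonzero morphism $e_{i'}\Lambda\to e_i\Gamma(j)$ in the derived category. The class $xu_{i'}$ is the composite of the isomorphism $u_{i'}$ with $x\otimes\theta^{\otimes\ell_{i'}}$, so it is nonzero. Therefore $\varphi$ is injective, and it is bijective since $\dim A<\infty$.
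\end{proof}

\subsection{A change of grading}
Given rational numbers $c_i$, we may give $e_i\Gamma(j)e_{i'}$ the new weight $j+c_{i'}-c_i$. This does not change the weights of Hochschild chains or cochains relative to $R$. We choose the $c_i$ by averaging; a similar device is used in \cite{IKU}.

\begin{lemma}\label{regrade}
The average of the $\ell_i$ over every $\sigma$-orbit is $\ell$. The $c_i$ can be chosen so that each $u_i$ has new weight $\ell$, the new weights of $A$ are nonnegative, and the part $A^0$ of new weight zero has finite global dimension.
\end{lemma}

\begin{proof}
Put $L_s(i)=\ell_i+\ell_{\sigma(i)}+\dots+\ell_{\sigma^{s-1}(i)}$. For $0\ne x\in e_iA(j)e_{i'}$, the element $\varphi^s(x)$ has weight $j+L_s(i')-L_s(i)$. This is bounded in $s$, so the orbits of $i$ and $i'$ have the same average. The first claim follows since $\Lambda$ is connected.

Let $o$ be the order of $\sigma$ and put $c_i=\frac1o\sum_{s=0}^{o-1}L_s(i)$. The identity $\ell_i+L_s(\sigma(i))=L_{s+1}(i)$ shows that $u_i$ has new weight $L_o(i)/o=\ell$. The new weight of $x$ is the average of the old weights of $x,\varphi(x),\dots,\varphi^{o-1}(x)$. So it is nonnegative, and it vanishes only if $j=0$. Thus $A^0$ is the degree zero part of a nonnegative grading of $\Lambda$. Taking degree zero parts of minimal graded resolutions shows that $A^0$ has finite global dimension.
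\end{proof}

In the next subsection we use the new weights. Then $\varphi$ preserves weights, and $N^{\otimes m}$ has weights $\ge m\ell$ for all $m\in\Z$.

\subsection{Self-duality and the range of weights}
Put $\K_m=C(\Gamma,N^{\otimes m})$ for $m\in\Z$.

\begin{lemma}\label{range}
{\rm(a)} The bimodule $N^{-1}$ is $DA$ with weights lowered by $1$.

{\rm(b)} We have $D(\K_m(k))\simeq\K_{-m-1}(-k)[-d-1]$.

{\rm(c)} The complex $\K_m(k)$ is acyclic unless $m\ell\le k\le(m+1)\ell$. For $k=m\ell$ its homology sits in degree $0$ and has the basis $e_iu^m$, where $\sigma^m(i)=i$. For $k=(m+1)\ell$ its homology sits in degree $d+1$.
\end{lemma}

\begin{proof}
We compute the $A$-bimodule $\Ext_\Gamma^{d+1}(A,A)$ in two ways. By the triangle $J\to\Gamma\to A$, it equals $\Hom(J,A[d])=\Hom_A(N,A)=N^{-1}$. By \eqref{CY} for $Y=\Hom_\kk(A,A)$, it equals $H_0(A\otimes^L_\Gamma DA)=DA$ with weights lowered by $1$. This proves (a).

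It follows that $D(N^{\otimes m})$ is $N^{\otimes(-m-1)}$ with weights raised by $1$. Since $D\K_m\simeq\RHom_{\Gamma^e}(\Gamma,D(N^{\otimes m}))$, part (b) follows from \eqref{CY}.

The homology of $\Gamma$ has nonnegative weights, and its part of weight zero is $A^0$. Hence $\K_m(k)$ is acyclic for $k<m\ell$, and $\K_m(m\ell)\simeq C(A^0,u^mA^0)$. The latter complex is computed by Lemma \ref{twisted}. The remaining claims of (c) follow from (b).
\end{proof}

Let $\Omega_+$ be the ideal generated by the arrows of $\Omega$, and put
\[
Y_n=\Cone\big(C(\Omega,\Omega_+^n)\to C(\Gamma,J^n)\big).
\]

\begin{lemma}\label{key}
If $n\ell\ge k$, then $Y_n(k)$ is acyclic. If $n\ell<k$, then $Y_n(k)\to Y_0(k)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The ideal $\Omega_+$ is a projective right module, so its powers agree with its derived tensor powers. By the standard resolution of a path algebra, the homology of $C(\Omega,\Omega_+^m/\Omega_+^{m+1})$ lies in weights $m\ell$ and $(m+1)\ell$. In weight $m\ell$ it is $F_m$.

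Let $n\ell\ge k$. The homology of $J^{n+1}$ and of $\Omega_+^{n+1}$ has weights $>k$. So $Y_n(k)$ is quasi-isomorphic to the cone of $C(\Omega,\Omega_+^n/\Omega_+^{n+1})(k)\to\K_n(k)[nd]$. By Lemma \ref{range}, both sides are acyclic if $k<n\ell$, and the map is a quasi-isomorphism if $k=n\ell$.

Let $n\ell<k$ and $m<n$. Then $k>(m+1)\ell$, so both $\K_m(k)$ and $C(\Omega,\Omega_+^m/\Omega_+^{m+1})(k)$ are acyclic. Hence $Y_{m+1}(k)\to Y_m(k)$ is a quasi-isomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
Let $\kk[\epsilon]$ be the exterior algebra on a generator of degree $1$ whose differential is $1$. For a dg algebra $G$ with a dg ideal $J$, consider the dg subalgebra $G\oplus J\epsilon$ of $G\otimes\kk[\epsilon]$. It maps quasi-isomorphically onto $G/J$. Let $\Fil_m$ be the span of the Hochschild chains containing at most $m$ symbols $\epsilon$. This is a mixed subcomplex. We have morphisms of mixed complexes, natural in the pair $(G,J)$:
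\begin{multline}\label{zigzag}
C(G/J)\xleftarrow{\ \sim\ }C(G\oplus J\epsilon)\xleftarrow{\ \alpha\ }\Fil_mC(G\oplus J\epsilon)\\
\xrightarrow{\ \beta\ }\Fil_mC(G\otimes\kk[\epsilon])\xleftarrow{\ \gamma\ }C(G)[2m].
\end{multline}
Here $\alpha$ and $\beta$ are inclusions, and $\gamma$ is the shuffle product with the cycle $1[\epsilon|\cdots|\epsilon]$ of length $m$.

The map $\gamma$ commutes with $B$. Indeed, a bar entry $\epsilon$ has even degree, and both $B\gamma$ and $\gamma B$ are the sum of all cyclic rotations with $m$ entries $\epsilon$ inserted in all possible ways.

Moreover, $\gamma$ is a quasi-isomorphism. The shuffle map
\[
C(G)\otimes C(\kk[\epsilon])\to C(G\otimes\kk[\epsilon])
\]
is filtered, and is a quasi-isomorphism on the graded pieces by the Eilenberg--Zilber theorem. The complex $\Fil_mC(\kk[\epsilon])$ has the basis $1[\epsilon|\cdots|\epsilon]$, with at most $m$ bar entries, and $\epsilon[\epsilon|\cdots|\epsilon]$, with at most $m-1$ bar entries. Its differential replaces a leading $\epsilon$ by $1$. So its homology is spanned by the cycle used to define $\gamma$.

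Now consider $\Fil_n/\Fil_{n-1}$ in $C(G\oplus J\epsilon)$, for $n\ge1$. The chains whose leading entry lies in $J\epsilon$ form a subcomplex. Up to shift, it is the bar construction computing the cyclic derived tensor product of $n$ copies of $J$ over $G$. The quotient is the same construction with one extra factor $G$. Thus both are shifts of $C(G,J^n)$, and $\beta$ induces on both the natural map $C(G,J^n)\to C(G,G)$.

Take $m=\lceil k/\ell\rceil-1$, so that $n\le m$ if and only if $n\ell<k$. Apply \eqref{zigzag} to the morphism of pairs $(\Omega,\Omega_+)\to(\Gamma,J)$, and pass to cones in weight $k$. By Lemma \ref{key}, the graded pieces with $n>m$ are acyclic, so $\alpha$ becomes a quasi-isomorphism. By the same lemma, $\beta$ becomes a quasi-isomorphism on the pieces with $n\le m$. Since $\Omega/\Omega_+=R$ has no positive weights, this proves \eqref{main}.

The diagram \eqref{zigzag} is also defined over $\Z$. Its terms are flat and commute with base change, because $A$ is free. Quasi-isomorphisms of such complexes can be detected over the prime fields, so \eqref{main} holds over $\Z$ too.

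A closed path of length $n$ in $\Omega$ has weight $n\ell$. So (i) and the first claim of (ii) follow from Lemma \ref{tensor}. Let $k=n\ell$, and filter $\Gamma$ by the $J^m$. By Lemma \ref{range}, only two pieces contribute to $C(\Gamma)(k)$. They are $\K_n(k)[nd]\simeq F_n$, in degree $nd$, and $\K_{n-1}(k)[(n-1)d]$, in degree $nd+1$. Therefore
\begin{equation}\label{onto}
HH_j(\Gamma)(k)=0\ \text{ for }j\ne nd,nd+1,\qquad F_n\twoheadrightarrow HH_{nd}(\Gamma)(k).
\end{equation}
So $\Cone(f)$ has homology only in degrees $nd+1$ and $nd+2$. This proves (ii) over fields, and hence over $\Z$.

We prove (iii) in a slightly more general form. Suppose that every path of length $n$ in $\Omega$ has weight $k$ in the original grading. Then $\Gamma(k)\simeq u^n\Lambda[nd]$. By Lemma \ref{twisted}, $\iota:F_n\to X_k$ is a quasi-isomorphism, over fields and hence over $\Z$. Using truncation, we may replace $X_k$ by its homology $M$, and we identify $F_n$ with $M$.

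Write $f=(1,f_1)$. The complex $\Cone(f)$ then has terms $M$, $M\oplus M$, $M$, and its lowest differential is $(x,x')\mapsto x+(1-\tau)x'$. The kernel of this differential, together with the top term, is a quasi-isomorphic mixed subcomplex. It consists of two copies of $M$ with
\begin{equation}\label{two}
b=f_1,\qquad B=[n]_\rho(1-\tau),\qquad\text{and}\quad(1-\tau)f_1=1-\rho.
\end{equation}
In the homogeneous case $f_1=[\ell]_\tau$ and $\rho=\tau^\ell$. This completes the proof of Theorem \ref{t1}.

\begin{proof}[Proof of Corollary \ref{c1}]
The first claim is \cite[Theorem 4.1.13]{Lo}, and the second follows from Theorem \ref{t1}(i). Let $k=n\ell$. By \eqref{onto}, $HC_*(\Gamma)(k)=H_*(X_k)_\tau$ sits in degree $nd$ and is a quotient of $HC_*(\Omega)(k)=(F_n)_\rho$. Its dimension is given by \eqref{char}. On a closed path along an orbit of size $q$, the operator $\rho^q$ acts by $(-1)^{d(n-q)}$. So $\dim(F_n)_\rho=o_n$, and the claim follows from \eqref{main}.
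\end{proof}

\subsection{Proof of Theorem \ref{t2}}
The complex $L=A\otimes^L_\Gamma A$ is perfect over $A^e$, since $\Gamma$ is smooth. As $J\otimes^L_\Gamma A\simeq N[d]$, there is a triangle of $A$-bimodules $N[d+1]\to L\to A$; compare \cite{AO,EuS}. Apply $\RHom_{A^e}(-,A)$. We have $\RHom_{A^e}(L,A)=\RHom_{\Gamma^e}(\Gamma,A)$ and $\RHom_{A^e}(A,DA)=DC(A)$. So \eqref{CY} and Lemma \ref{range}(a) give a triangle
\[
\RHom_{A^e}(A,A)(k-1)\to\K_0(k)[-d-1]\to D\big(C(A)(-k)\big)[-d-1].
\]
For $k<0$ the middle term is acyclic, and for $k>0$ the last term vanishes. For $0<k<\ell$ we have $\K_0(k)\simeq C(\Gamma)(k)\simeq C(A)(k)$. For $k\ge\ell$ we use Lemma \ref{range}(b) and (c). This settles all $k\ne0$.

For $k=0$, the last two terms are both $\kk^I$, in cohomological degree $d+1$. So only $HH^{d+1}$ and $HH^{d+2}$ can be nonzero in weight $-1$, and they have equal dimension.

The algebra $A$ is self-injective by Lemma \ref{range}(a), and $L$ is perfect. Hence $HH^{d+2}(A)$ is the stable Hom space $\underline{\Hom}_{A^e}(N,A)=\underline{\Hom}_{A^e}(A,DA)$. This is the space of trace forms on $A$, modulo those factoring through a projective bimodule. By Higman's criterion, the latter are the forms $x\mapsto\tr(z\mapsto xza)$ with $a\in A$. Such a form is zero if $a\in\rad A$, and for $a=e_{j'}$ it takes the value $\dim e_jAe_{j'}$ at $e_j$. The trace forms of weight zero form the space $\kk^I$. So $\dim HH^{d+2}(A)(-1)=\kappa$, and the theorem is proved.

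\section{ADE quivers}

We now prove Theorems \ref{t3} and \ref{t4}. Part (iii) of Theorem \ref{t3} follows from the other two parts. Indeed, the complex $X_k$ of a tensor product is the tensor product of the complexes $X_k$ of the factors, with the diagonal rotation. So let $\Lambda=\Z Q$.

Let $\E$ be the matrix counting the arrows of $Q$. We write elements of $K_0(\Lambda)$ as row vectors in the basis $[e_i\Lambda]$. Then
\begin{equation}\label{cox}
\Phi=(1-\E)^{-1}(\E^T-1).
\end{equation}
For every tree, this matrix has trace $-1$.

\subsection{The weights $k=nh/2$}
Put $\nu'=\nu^n$. All paths of length $n$ in $\Omega$ have weight $k$, so $\Gamma(k)\simeq u^n\Lambda[n]$. Since $Q$ is a tree, an automorphism of $\Lambda$ fixing the $e_i$ is inner. Thus there is an isomorphism of bimodules in the derived category
\[
v:\Lambda_{\nu'}[n]\to\theta^{\otimes k},
\]
with components $v_i=\pm e_iu^n$. In particular $\theta^{\otimes h}\simeq\Lambda[2]$. By Lemma \ref{twisted}, $X_k$ has homology only in degree $n$, with the basis $v_i$, $i\in Q'$.

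To find $\tau$, note that $\nu'$ acts on $\theta$, permuting the basis of paths. So $v\otimes\theta$ and $\theta\otimes v$ are two isomorphisms from the same twist of $\theta[n]$ to $\theta^{\otimes(k+1)}$. As $\theta$ is invertible, they differ by a unit of the center $\Z$ of $\Lambda$, that is, by a sign.

For $i\in Q'$, restrict both to morphisms $e_i\theta[n]\to e_i\theta\otimes\theta^{\otimes k}$ of complexes of right modules, and take Hattori--Stallings traces in $M_k$. Let $w_\alpha$ be the basis of $e_i\Lambda\otimes_RW$ given by paths, and write $v_i=\sum w_\alpha\otimes v'_\alpha$. The first morphism sends $w_\beta$ to $\sum_\alpha w_\alpha\otimes(v'_\alpha\otimes w_\beta)$. Its trace is therefore $\sum\pm v'_\alpha\otimes w_\alpha$, with the Koszul signs, which is $\tau^{-1}v_i$.

The trace of the second morphism is $\sum(-1)^{\deg w_\alpha}v_{j(\alpha)}$. Here the sum is over the $w_\alpha$ fixed by $\nu'$, and $j(\alpha)$ is the end of $w_\alpha$. These $w_\alpha$ form the corresponding basis for the subtree $Q'$. Hence $\tau^{-1}=\pm\Phi_{Q'}$.

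Finally, $(-1)^n\tr\tau=-1$ by \eqref{char}, and $\tr\Phi_{Q'}=-1$. So the sign is $(-1)^n$. This proves Theorem \ref{t3}(i).

\subsection{The remaining weights}
Let $k\notin\frac h2\Z$. The eigenvalues of $\Phi$ are $e^{2\pi\sqrt{-1}\,m_i/h}$. So $\chi_k=-1$ in type $A$, and $\chi_k=(-1)^k$ in type $D$. In type $E$ we have
\[
\begin{array}{c|rrrrrrr}
\gcd(k,h)&1&2&3&4&5&6&10\\ \hline
\chi_k&-1&1&2&-3&4&-2&-4
\end{array}
\]

\begin{lemma}\label{tiles}
Over any field, $\dim H_0(X_k)\le\max(\chi_k,0)$ for $0<k<h/2$.
\end{lemma}

\begin{proof}
The space $H_0(X_k)=A(k)/[\Lambda,A(k)]$ is spanned by closed paths. Let $0$ be the branch vertex of $Q$, or an end vertex in type $A$. As in \cite{MOV,S}, we reduce everything to loops at $0$.

Consider a closed path based at $j$ and contained in one arm, where we count $0$ as part of each arm. By the relations at the vertices of the arm, it equals $\pm(\gamma_j\gamma_j')^k$ in $A$. Here $\gamma_j$ leads one step outward from $j$, and $\gamma'_j$ leads back. One of these two arrows lies in $\Lambda$, so in $H_0(X_k)$ we have
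\[
(\gamma_j\gamma'_j)^k=(\gamma'_j\gamma_j)^k=\pm(\gamma_{j+1}\gamma'_{j+1})^k.
\]
At the end of the arm this is zero. This settles type $A$.

In types $D$ and $E$, let $x,y,z\in e_0A(1)e_0$ be the loops into the three arms, with signs chosen so that $x+y+z=0$. They satisfy $x^2=y^2=0$ in type $D$, and $x^2=y^3=z^{r-3}=0$ in type $E_r$. A closed path through $0$ can be moved to one based at $0$ by commutators with $\Lambda$ and a power of $\tau$. Each excursion into an arm is a power of $x$, $y$ or $z$, up to sign. Since $\tau$ rotates words in $x,y,z$, we conclude that $H_0(X_k)$ is spanned by the words of length $k$ in $x,y$.

We regard the letters as indexed by $\Z/k$. By $\tau$-invariance, the relations may be applied at any cyclically consecutive positions. By the previous discussion of arms, we also have $x^k=y^k=z^k=0$. The last relation says that the sum of all words is zero.

In type $D$, no word survives for odd $k$. For even $k$ two words survive, and their sum is zero. This is the required bound.

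In type $E$, the surviving words are the tilings of $\Z/k$ by $\ta=xy$ and $\tb=xy^2$. For $k=1,\dots,5$ there are $0,2,3,2,5$ tilings, which gives the bounds $0,1,2,1,4$. These must be improved in two cases. For $E_6$ and $k=4$, the relation $xz^3=0$ gives $\ta^2=0$. For $E_6,E_7$ and $k=5$, the relation $xz^4=0$ gives $\ta\tb+\tb\ta=0$ at each position. So all five tilings are equal and are killed by $2$. Their sum is zero, so they vanish.

For $6\le k\le14$ we use only $z^5=0$. Expand $xz^5$, $xyz^5$, $xy^2z^5$ and $xy^2z^5y^2$, each followed cyclically by the letter $x$. We obtain the following relations, valid at any position where they fit:
\[
\ta^3+\tb^2=0,\quad\ta^2\tb+\ta\tb\ta+\tb\ta^2=0,\quad\tb\ta\tb+\tb^2\ta=0,\quad\tb\ta^2\tb=0.
\]
Hence $\tb\ta^j\tb$ equals $-\ta^3$, $\ta^4$, $0$, $-\ta^6$ for $j=0,1,2,3$ respectively. Since $k\le14$, every tiling reduces to a multiple of one with at most one tile $\tb$.

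Let $k$ be odd, and let $W_i$ be the tiling whose only $\tb$ starts at $i$. Then $W_i+W_{i+2}+W_{i+4}=0$, so $W_{i+6}=W_i$. For $k=9$ this gives the bound $2$. For $k=7,11,13$, all $W_i$ are equal to one element $W_0$, and $3W_0=0$. For $k=7$ the sum of all tilings is $7W_0=0$. For $k=11,13$ the identity $\ta^4\tb=\tb\ta\tb^2=-\tb\ta^4$ gives $2W_0=0$. So $W_0=0$ in these three cases.

Let $k$ be even, and let $V_0,V_1$ be the two tilings by $\ta$ alone.
\begin{itemize}
\item For $k=6$, reading $\tb^2$ from either tile gives $V_0=V_1$. The sum of the five tilings is then $-V_0$, so $V_0=0$.
\item For $k=10$, the tiling $\tb\ta^2\tb$ is zero and contains $\tb^2$ cyclically. So $V_0=V_1=0$.
\item For $k=8,12,14$, the tiling $\tb\ta\tb\ta^{(k-8)/2}$ equals $V_0$. Reading it from the second $\tb$, we get $V_0=-V_1$ for $k=8,14$, and $V_0=0$ for $k=12$. In the last case also $V_1=\tau V_0=0$.
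\end{itemize}
So the bounds for $k=6,\dots,14$ are $0,0,1,2,0,0,0,0,1$, as required.
\end{proof}

Work over a field, and let $0<k<h/2$. In the grading of Lemma \ref{regrade}, $\Lambda$ has nonnegative weights and $H_{>0}(\Gamma)$ has weights $\ge h/2$. Hence $X_k\simeq C(\Lambda,A)(k)$. As $\Lambda$ is hereditary, this complex has homology only in degrees $0$ and $1$. Its Euler characteristic is $\chi_k$. So by Lemma \ref{tiles} its homology sits in degree $0$ if $\chi_k>0$, and in degree $1$ if $\chi_k<0$.

By Lemma \ref{twisted}(a) and $\theta^{\otimes h}\simeq\Lambda[2]$, we have $X_{h-k}\simeq(DX_k)[2]$ and $X_{k+h}\simeq X_k[2]$. So for every $k\notin\frac h2\Z$, the homology of $X_k$ sits in the degree $\delta_k\in\{n,n+1\}$ determined by $(-1)^{\delta_k}\chi_k>0$. This degree does not depend on the field. Therefore, over $\Z$, the homology is a lattice $M_k$ in degree $\delta_k$.

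By \eqref{char}, the character of $M_k$ is $\tau^j\mapsto(-1)^{\delta_k}\chi_{\gcd(j,k)}$. The values of $\chi$ listed above show that $M_k\otimes\mathbb Q$ is as stated in Theorem \ref{t3}(ii). The cyclotomic rings that occur are principal ideal domains. So this determines $M_k$, except in the last row of the table.

\subsection{The exceptional lattice for $E_6$}
Let $k\equiv\pm4\pmod{12}$, and put $O=\Z[\tau]/((\tau-1)(\tau^2+1))$. Then $M_k$ is an extension of $\Z[\zeta_4]$ by $\Z$. Since $\Ext^1_O(\Z[\zeta_4],\Z)=\Z/2$, it is either $O$ or the direct sum. In the second case, $HH_*(\Gamma)(k)$ over $\mathbb F_2$ would be two-dimensional in each of two consecutive degrees, by Lemma \ref{tensor}. We show that this does not happen.

Work over $\mathbb F_2$. The automorphism $\varphi^2$ fixes the vertices and preserves weights, so it fixes each arrow. Hence $N^{\otimes2}\cong A$ up to a shift of weights. By Lemma \ref{range}, $C(\Gamma)(k)$ is therefore a shift of $\K_0(4)$ or of its dual. By \eqref{CY}, $H_2(\K_0(4))$ is the weight $3$ part of the center of $A$. It suffices to show that this space has dimension at most $1$.

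A central element $\xi$ of weight $3$ is determined by $e_0\xi$. Indeed, suppose that $e_0\xi=0$ and $e_j\xi\ne0$. The socle of $e_jA$ is spanned by a path of length $10$ ending at $\nu(j)$. So $\xi\gamma\ne0$ for some path $\gamma$ of length $4$ from $j$ to $\nu(j)$. Every such path passes through $0$, so $\xi\gamma=0$, a contradiction.

The relation $z^3=0$ reads $xyx+yxy+xy^2+y^2x=0$. So $e_0A(3)e_0$ is spanned by $yxy$, $xy^2$ and $y^2x$. Multiplying the relation by $x$ and $y$ shows that $e_0A(4)e_0$ is spanned by $yxy^2$ and $y^2xy$. These two elements are independent, since the Frobenius form makes this space dual to $e_0A(1)e_0=\langle x,y\rangle$. Now
\[
[y,\ \lambda_1yxy+\lambda_2xy^2+\lambda_3y^2x]=(\lambda_2-\lambda_1)yxy^2+(\lambda_1-\lambda_3)y^2xy.
\]
So a central element has $\lambda_1=\lambda_2=\lambda_3$. Thus $M_k\cong O$, and Theorem \ref{t3} is proved.

\subsection{Proof of Theorem \ref{t4}}
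Consider a mixed complex $C_1\rightleftarrows C_0$ of lattices in two consecutive degrees. The operator $B$ kills the saturation of $bC_1$ and takes values in $\ker b$. So the mixed complex is a direct sum of two parts. The first is a free resolution of the torsion subgroup of $H_0$, with $B=0$. The second has $b=0$ and is given by $B:H_0/\text{torsion}\to H_1$. If the latter map is a rational isomorphism with elementary divisors $a_i$, the second part is $\bigoplus S(a_i)$.

\underline{$k\notin\frac h2\Z$.} By Theorem \ref{t1}(i), $C(A)(k)\simeq\T_k(M_k)[\delta_k+2n]$. We have $\T_k(\Z)=S(k)$. The complex $\T_k(\Z[\zeta_g])$ is quasi-isomorphic to $\Z/g$ for prime $g$, and is acyclic for $g=6,10$. For $M_k=O$, the coinvariants are $\Z$, the invariants are generated by $1+\tau^2$, and $[k]_\tau=\frac k2(1+\tau^2)$ in $O$. So $\T_k(O)\simeq S(k/2)$. This gives the first, second, fourth and fifth rows of the table, and the vanishing statement.

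\underline{$k=nh/2$, $n$ even.} Identify $M_k$ with $\WP$ by sending $v_i$ to the fundamental weight $\omega_i$. Then $\tau^{-1}=\Phi$. By \eqref{cox}, $1-\tau$ maps $\WP$ isomorphically onto $\RQ$. By \eqref{RF}, $\Phi^{\ell_i}\omega_i=-\omega_{\nu(i)}$. Hence $\rho\,\omega_i=\tau^{\ell_{\nu(i)}}\omega_i=-\omega_{\nu(i)}$, that is, $\rho=-P$. So \eqref{two} becomes
\[
b=1+P:\WP\to\RQ,\qquad B=\tfrac n2(1-P):\RQ\to\WP,
\]
with $\RQ$ in degree $3n-1$. Note that $\ker b=(1-P)\WP$, and that $P$ acts by $-1$ on $\WP/\RQ$.

The torsion of the cokernel of $b$ is $\RQ^P/(1+P)\WP$. This is the quotient of $\RQ^P/(1+P)\RQ=(\Z/2)^{r_+-r_-}$ by a subgroup isomorphic to
\[
\WP/(\RQ+\ker b)=(\WP/\RQ)\otimes\Z/2.
\]
In each type, this subgroup has rank $\#\{i:m_i=h/2\}$. So the torsion is $(\Z/2)^y$.

Next, $\ker b/(1-P)\RQ\cong\WP/(\RQ+\WP^P)$. In each type, $\WP^P$ maps onto the $2$-torsion of $\WP/\RQ$. So this quotient is cyclic of order $c$. Since $\ker b$ has rank $r_-$ and $n/2=m+1$, we obtain the last row.

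\underline{$k=nh/2$, $n$ odd.} Here $\tau^\ell=\rho=1$. So Theorem \ref{t1}(iii) gives $b=[\ell]_\tau$ and $B=n(1-\tau)$ on $M=M_k$. Now let $\E$ be the arrow matrix of $Q'$, and put $\Delta=\E^T-\E$. By Theorem \ref{t3}(i) and \eqref{cox},
\[
1-\tau^{-1}=(1-\E)^{-1}\Delta.
\]
The cokernel of $\Delta$ is torsion free. Indeed, for any forest, unimodular row and column operations split off an invertible $2\times2$ block belonging to a leaf and its neighbor. Hence $(1-\tau)M=\ker b$, and all elementary divisors of $B$ are equal to $n$.

Let $U=\ker\Delta$. Then $M^\tau=U(1-\E)$, and $M_\tau$ is the dual lattice of $U$. The natural map $G:M^\tau\to M_\tau$ is the restriction to $U$ of the bilinear form $1-\E$. In each case $U$ is supported on pairwise nonadjacent vertices, so $G$ is the Gram matrix of $U$ for the standard scalar product. Solving $x\Delta=0$ along the arms, we find:
\[
\begin{array}{c|c|c|c|c|c}
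Q&A_r,\ r\text{ odd}&D_r,\ r\text{ odd}&D_r,\ r\text{ even}&E_7&E_6,E_8\\ \hline
\ell&(r+1)/2&r-1&r-1&9&6,\ 15\\
G&(1)&((r-1)/2)&\left(\begin{smallmatrix}2&1\\1&r/2\end{smallmatrix}\right)&(3)&U=0
\end{array}
\]
The map $M_\tau\to M^\tau$ induced by $b$ is $\ell G^{-1}$. So the torsion of the cokernel of $b$ is $\Z/c'$. The rank of $U$ is $\#\{i:m_i=h/2\}$, so $B$ has rank $y$. This gives the third row, and completes the proof of Theorem \ref{t4}.

Corollary \ref{c2} follows by computing the cyclic homology of $S(a)$ and of the resolution $\Z\xrightarrow{a}\Z$, over $\Z$ and over a field.

\medskip
{\bf Remark.} For $\Lambda=\kk D_4\otimes\kk D_4$ in characteristic zero we have $\ell=3$. Corollary \ref{c1} and Theorem \ref{t3} give a one-dimensional $HC_2$ in weight $1$, a one-dimensional $HC_0$ in weight $2$, and an $HC_3$ of dimension $16-6=10$ in weight $3$. This agrees with the computation in \cite{AS}.

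\end{document}
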